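\documentclass[10pt,aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Near-Optimal Schedules for Quantum Annealing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The time a quantum annealer needs to reach the ground state depends on its schedule and on the minimum gap $\Delta$. Up to logarithms, the best guarantees that cover every linear interpolation scale as $\Delta^{-2}$. Here we turn the heuristic schedule of Herr \emph{et al.}, based on a quantum analogue of the specific heat, into one that provably succeeds in time $O(\Delta^{-3/2}\log^2\Delta^{-1})$. It is monotone and is built from one ground-state expectation value along the path and a lower bound on $\Delta$. The exponent $3/2$ is optimal in the worst case, among all schedules and among all black-box quantum algorithms. For Ising spin glasses the number of steps grows at most doubly logarithmically with the initial transverse field. However, the schedule must be adapted to each instance: one that is shared by an ensemble can require time of order $\Delta^{-2}$.
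\end{abstract}
\maketitle

Many hard optimization problems amount to finding the ground state of an Ising spin glass on $N$ spins~\cite{barahona},
\begin{equation}
\cH_P=-\sum_{i<j}J_{ij}\sigma_z^i\sigma_z^j-\sum_i h_i\sigma_z^i .
\end{equation}
Classical annealing (CA)~\cite{kirkpatrick} looks for it by lowering a temperature. Quantum annealing (QA)~\cite{kadowaki} lowers a transverse field,
\begin{equation}
\cH=\cH_P-\Gamma\sum_i\sigma_x^i,\qquad \Gamma=(1-s)\Gamma_0 .
\label{eq:ising}
\end{equation}
This is a special case of a linear interpolation
\begin{equation}
\cH(s)=\cH(0)+sV,\qquad 0\le s\le 1,
\label{eq:path}
\end{equation}
in which the only freedom is the schedule $s(t)$.

Herr \emph{et al.}~\cite{herr} proposed to slow down where a quantum analogue of the specific heat is large. In quantum Monte Carlo simulations of 3D spin glasses their schedule was insensitive to a poor choice of $\Gamma_0$, but performed like a linear schedule once $\Gamma_0$ was tuned. A related susceptibility schedule was recently tested numerically~\cite{singh}. Such tests leave open how much an optimized schedule can be guaranteed to gain.

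Rigorous bounds on the annealing time $T$ are stated in terms of the minimum gap $\Delta$. The standard bound $O(\Delta^{-3})$~\cite{jrs} has been lowered to $\Delta^{-2}$, up to logarithms, for smoothly switched schedules~\cite{elgart} and very recently for the linear schedule~\cite{cunningham}. Better bounds assume that the gap is small only in a narrow region. If the set where it is below $y$ has length $O(y)$, adapted schedules reach $O(\Delta^{-1})$~\cite{guo}; see also Refs.~\cite{roland,jarret,cr}. If this length is $O(y^{1/p})$ and the ground-state path has bounded length, the constant geometric speed schedule reaches $O(\Delta^{-(2-1/p)})$~\cite{hpc,hc}.

The closest result to ours is by Chiang, Xu and Somma~\cite{chiang}. They used the curvature of the ground-state energy to bound the path length by $O(\Delta^{-1/2})$. This gives a cost $\Delta^{-3/2}$, up to logarithms, on a quantum computer that performs phase estimation and fixed-point search~\cite{bks}. For evolution under $\cH(s)$ alone, with randomized times, they obtained $\Delta^{-2}$.

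In this Letter we show that a schedule suffices to reach the exponent $3/2$ on every gapped linear interpolation, and that this exponent cannot be lowered. We also prove robustness against the choice of $\Gamma_0$ and improve the bound above for every $p>1$. All results are analytical and concern closed-system evolution.

\paragraph{Adaptive Schedule}
In CA one customarily cools slowly where the specific heat is large. \v{S}tefankovi\v{c}, Vempala and Vigoda~\cite{svv} obtained provably short cooling schedules by approximating the convex function $\ln Z(\beta)$ by a few chords. We apply their idea to the ground-state energy.

Let $\cH(s)$ act on a finite-dimensional space and have a unique ground state, with energy $E(s)$, projector $P(s)$ and gap $\Delta(s)$. We write $\Delta=\min_s\Delta(s)$ and assume that a bound $0<g\le\Delta$ is known. For Eq.~(\ref{eq:ising}) with all $h_i=0$ we work in the sector that is even under a global spin flip. The indicator of Ref.~\cite{herr} is $C=\beta^{-1}\partial_s^2\ln Z$, which at zero temperature reads
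\begin{equation}
C(s)=-m'(s)\ge0,\qquad m(s)=\langle V\rangle_s=E'(s).
\end{equation}
We use this derivative form, since the variance form in Ref.~\cite{herr} requires $[\cH,V]=0$. The total weight $M=m(0)-m(1)$ is at most the spectral width $W$ of $V$, however small the gap is.

Herr \emph{et al.} write down both a rule $\dot s\propto1/C$ and an update proportional to $1/\sqrt C$. Our first change is to replace $C(s_k)$ by its average $\bar C_k$ over the step $[s_k,s_{k+1}]$, so that no narrow peak can be missed. Starting from $s_0=0$, the square-root rule becomes
\begin{equation}
s_{k+1}=s_k+\frac{\lambda}{\sqrt{\bar C_k}},\qquad\text{that is,}\qquad
(s_{k+1}-s_k)\,[m(s_k)-m(s_{k+1})]=\lambda^2 ,
\label{eq:rule}
\end{equation}
with the last step cut off at $s=1$. For a step $[a,b]$ we put $\delta m=m(a)-m(b)$ and call $S=(b-a)\,\delta m$ its area. By the Cauchy--Schwarz inequality the number of steps $K$ obeys
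\begin{equation}
(K-1)\lambda\le\sum_{\rm steps}\sqrt{(b-a)\,\delta m}\le\sqrt M .
\label{eq:count}
\end{equation}

A small area keeps $E$ close to its chord. Write $s=a+(b-a)f$ and $\eta(s)=E(s)-(1-f)E(a)-fE(b)$. The concave function $E$ lies below its tangents at $a$ and $b$. Hence $\eta\le f\alpha$ and $\eta\le(1-f)(S-\alpha)$, where $\alpha=E(a)+(b-a)m(a)-E(b)\in[0,S]$. Adding these with weights $1-f$ and $f$ gives
\begin{equation}
0\le\eta(s)\le f(1-f)S .
\label{eq:chord}
\end{equation}

Our second change is to cross each step along a logistic curve,
\begin{equation}
s(t)=a+(b-a)f(t/\tau),\qquad f(x)=\frac1{1+e^{-x}},\qquad |t|\le n\tau .
\label{eq:ramp}
\end{equation}
To see why, subtract the chord from $\cH$, which only changes a global phase. What remains is
\begin{equation}
G(x)=(1-f)\,[\cH(a)-E(a)]+f\,[\cH(b)-E(b)],
\end{equation}
with ground-state energy $\eta$. Both brackets are positive semidefinite and $f'=f(1-f)$, so
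\begin{equation}
-G\le\frac{\diff G}{\diff x}\le G .
\label{eq:key}
\end{equation}
Each level therefore moves at a rate bounded by its own energy. If $\eta\le\Delta(s)$, the lowest levels move on the scale of the gap, regardless of $\|V\|$. In the supplementary material we turn this into the following bound.

\emph{Step lemma.} Suppose that $\eta(s)\le\Delta(s)$ and $g\le\Delta(s)$ on $[a,b]$. Let $n\ge1$ be an integer and $\tau\ge cn/g$, where $c=2\times10^5$. Then the propagator $U$ of the ramp~(\ref{eq:ramp}) satisfies
\begin{equation}
\|UP(a)U^\dagger-P(b)\|\le c\left(1+\sqrt{S/g}\right)e^{-n/2}.
\label{eq:lemma}
\end{equation}

The full schedule is the sequence of these ramps. It is monotone, with exponentially small jumps whose effect is included in Eq.~(\ref{eq:lemma}). They can be replaced by short continuous ramps at arbitrarily small cost.

\paragraph{Results}
A run has error $\epsilon<1$ if it takes the ground state of $\cH(0)$ to within trace distance $\epsilon$ of that of $\cH(1)$. The success probability is then at least $1-\epsilon^2$. We abbreviate $\ell=\ln[(2+M/g)/\epsilon]$.

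\emph{Result 1.} For every gapped path~(\ref{eq:path}), the rule~(\ref{eq:rule}) with $\lambda^2=g$, $n=\lceil2\ln(2cK/\epsilon)\rceil$ and $\tau=cn/g$ has error at most $\epsilon$ and takes time
\begin{equation}
T=\frac{2cKn^2}{g}=O\!\left[\left(\frac1g+\frac{\sqrt M}{g^{3/2}}\right)\ell^2\right].
\label{eq:main}
\end{equation}

Indeed, each step has $S\le g$, so Eq.~(\ref{eq:chord}) gives $\eta\le g/4$. The lemma bounds the error of each step by $\epsilon/K$. These errors add by the triangle inequality, and $K\le1+\sqrt{M/g}$ by Eq.~(\ref{eq:count}). The remaining results are proved in the supplementary material.

For the Ising model $M$ grows in proportion to $\Gamma_0$. The number of steps grows far more slowly, because the rule takes very long steps at strong fields.

\emph{Result 2.} For Eq.~(\ref{eq:ising}) let $B=\max_i(|h_i|+\sum_j|J_{ij}|)$, with $J_{ji}=J_{ij}$. If $\Gamma_0\ge B$ and $g\le NB$, the schedule of Result 1 has
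\begin{equation}
K\le5\sqrt{NB/g}+3+\log_2\log_2(2\Gamma_0/B).
\label{eq:gamma}
\end{equation}

The 3D spin glasses of Ref.~\cite{herr} have $B\le6$, so $T$ is of order $\sqrt N g^{-3/2}$ up to logarithms. Equation~(\ref{eq:gamma}) is a rigorous counterpart of the robustness observed there. A linear schedule, in contrast, spends only a fraction $B/\Gamma_0$ of its time at $\Gamma\le B$.

Narrow gap minima allow shorter times. Let $\kappa\le1/\Delta$ be such that the set $\{s:\Delta(s)\le y\}$ has length at most $\kappa y$ for all $y>0$, and let $\Xi=\int_0^1\Delta(s)^{-3}\diff s$.

\emph{Result 3.} (a) The rule $s_{k+1}=s_k+\lambda/\bar C_k$, with $K=1+\lfloor3\kappa M\rfloor$ logistic steps, reaches error $\epsilon$ in time $O[(1+\kappa M)\ell^2/g]$. (b) If the function $\Delta(s)$ is also known, and $g=\Delta$, a monotone schedule found by bisection reaches error $\epsilon$ in time
\begin{equation}
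T=O\!\left[\left(\Delta^{-1}+\sqrt{M\Xi}\right)\ell^3\right]
=O\!\left[\frac{1+\sqrt{\kappa M}}{\Delta}\,\ell^3\right].
\label{eq:profile}
\end{equation}

For Hamiltonians of unit norm, the bound of Guo and An~\cite{guo} is $O[\kappa^2/(\epsilon\Delta)]$. Equation~(\ref{eq:profile}) lowers $\kappa^2$ to $\sqrt\kappa$ and replaces $1/\epsilon$ by $\ell^3$, although at fixed $\kappa$ and $\epsilon$ their bound is smaller by logarithms. For the profiles of Han and Choi~\cite{hc} one has $\kappa=O(\Delta^{1/p-1})$. Their exponent $2-1/p$ then becomes $\min(3/2,\,2-1/p)$ without knowledge of $\Delta(s)$, and $(3-1/p)/2$ with it. Neither case needs a bounded path length.

Next we ask whether a different method could beat Eq.~(\ref{eq:main}). A black-box algorithm receives one copy of the initial ground state. It may evolve under $\cH(s)$ for a total time $T$, forwards or backwards and controlled by ancillas. Operations that do not depend on the instance are free.

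\emph{Result 4.} For every $g>0$ and integer $K\ge1$ there is a family of paths~(\ref{eq:path}) with $\Delta\ge g$ and $W=24gK^2$ on which every black-box algorithm with error at most $1/2$ needs
\begin{equation}
T\ge\frac{\sqrt W}{84\,g^{3/2}}\ge\frac{\sqrt M}{84\,\Delta^{3/2}} .
\label{eq:lower}
\end{equation}
The same bound holds on each single member for every schedule $s(t)$, monotone or not.

Boixo and Somma~\cite{bs} proved a lower bound of path length over gap for general paths. Result 4 concerns linear interpolations and matches Result 1 up to $\ell^2$. In the worst case, phase estimation thus saves at most logarithmic factors in evolution time over a well chosen schedule.

Finally, Ref.~\cite{herr} averages its indicator over an ensemble and uses one schedule for all instances. In general this loses the speedup.

\emph{Result 5.} Let $\cH(s)=(s-s_*)\sigma_z+\frac\Delta2\sigma_x$, with $s_*$ uniform in $[1/4,3/4]$. Any schedule of duration $T$ that is independent of $s_*$, monotone or not, has mean success probability at most $\pi\Delta^2T+8\Delta^2$.

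This ensemble has $\kappa\le1$ and $M\le2$, so adapting to each instance gives $T=O(\ell^2/\Delta)$ by Result 3(a).

\paragraph{Conclusion}
With averaging over steps and logistic ramps, the specific-heat heuristic becomes optimal in the worst case up to a squared logarithm. The worst-case gap exponent of QA is $3/2$ when the schedule is adapted to the instance, and $2$ when it is not.

Our times do not include the cost of finding $m(s)$ and $g$. Only $O(1+\sqrt{W/g})$ approximate values of $m$ are needed, but obtaining them can be hard, as is locating an avoided crossing~\cite{braida}. The constant $c$ is large and has not been optimized, so the results are statements about scaling. They do not cover Monte Carlo dynamics or decide between QA and CA. The instances of Result 4 are not spin glasses, and it remains open whether 3D spin glasses admit a smaller exponent.

\section*{Supplementary Material}

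\subsection*{Proof of the step lemma}
We use the superadiabatic iteration of Berry~\cite{berry} in projector form~\cite{joye}. The new ingredient is a resolvent bound, derived from Eq.~(\ref{eq:key}), on a complex disc whose radius does not depend on the gap. Primes denote derivatives with respect to $x=t/\tau$, so that $U'=-i\tau GU$.

\subsubsection*{Resolvent bound}
Fix a real $x$. In this proof $f$, $G$, $\eta$, $P$ and $Q=1-P$ are taken at $x$, and $\gamma\ge g$ is the gap there. Put
\[
\theta=\sqrt{\eta/\gamma}\le1,\qquad \Lambda=\gamma P+GQ,\qquad Y=\Lambda^{-1/2}G'\Lambda^{-1/2}.
\]
Then $\Lambda\ge\gamma$ and $\Lambda\ge G$. Equation~(\ref{eq:key}) implies $|\langle u|G'|v\rangle|\le\|G^{1/2}u\|\,\|G^{1/2}v\|$ for all vectors $u,v$. It follows that $\|Y\|\le1$ and $\|YP\|\le\theta$, and hence $\|Y-QYQ\|\le2\theta$.

For complex $|z|\le1/10$, the identity $f(x+z)=fe^z/(1-f+fe^z)$ gives
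\[
G(x+z)=G+\zeta G',\qquad \zeta=\frac{e^z-1}{1+f(e^z-1)},\qquad|\zeta|\le\frac18 .
\]
Let $w$ lie on the circle $|w-\eta|=\gamma/2$ and put $F=(G-w)\Lambda^{-1}$. On the ground state $F^{-1}$ has modulus $2$. On a level $\eta+\omega$ with $\omega\ge\gamma$ it has modulus at most $(\eta+\omega)/(\omega-\gamma/2)\le4$. The Neumann series gives $\|(F+\zeta Y)^{-1}\|\le8$. Since $G(x+z)-w=\Lambda^{1/2}(F+\zeta Y)\Lambda^{1/2}$,
\begin{equation}
\|[G(x+z)-w]^{-1}\|\le8/\gamma .
\label{eq:res}
\end{equation}

Thus $P_0(z)=\frac1{2\pi i}\oint[w-G(x+z)]^{-1}\diff w$ is analytic in the disc. The same estimates hold with $QYQ$ in place of $Y$. In that case the operator is block diagonal and no eigenvalue crosses the circle as $\zeta$ is turned on, so the contour integral equals $P$. Comparing the two cases by the resolvent identity yields
\begin{equation}
\|P_0(z)-P\|\le\frac\gamma2\cdot\frac1\gamma\cdot8^2\cdot\frac{2\theta}8=8\theta .
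\label{eq:d0}
\end{equation}

\subsubsection*{Iteration}
Let $\rho=1/(10n)$, so that $\rho\tau\gamma\ge2\times10^4$, and let $\mathcal D_q$ be the disc $|z|\le1/10-q\rho$. Start from the constant $P_{-1}=P$ and $\Omega_{-1}=0$. For $0\le q<n$ define
\[
G_q=G(x+z)-\frac i\tau\Omega_{q-1},\qquad
P_q=\frac1{2\pi i}\oint(w-G_q)^{-1}\diff w,\qquad
\Omega_q=[P_q',P_q].
\]
We claim that $\|(G_q-w)^{-1}\|\le16/\gamma$ on $\mathcal D_q$, so that $P_q$ is analytic there with $\|P_q\|\le8$. For $q=0$ this follows from Eq.~(\ref{eq:res}). If it holds for $q$, Cauchy's estimate gives $\|P_q'\|\le8/\rho$ on $\mathcal D_{q+1}$. Then $\|\Omega_q\|/\tau\le128/(\rho\tau)\le\gamma/16$, and Eq.~(\ref{eq:res}) with the Neumann series gives the claim for $q+1$.

Let $d_q=\sup_{\mathcal D_q}\|P_q-P_{q-1}\|$. We have
\[
\Omega_q-\Omega_{q-1}=[(P_q-P_{q-1})',P_q]+[P_{q-1}',P_q-P_{q-1}],
\]
whose norm on $\mathcal D_{q+1}$ is at most $32d_q/\rho$. The resolvent identity then gives
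\[
d_{q+1}\le\frac\gamma2\left(\frac{16}\gamma\right)^2\frac{32d_q}{\rho\tau}\le\frac{d_q}4 .
\]
By Eq.~(\ref{eq:d0}), $d_q\le8\theta\,4^{-q}$. At $z=0$ the projector $\tilde P=P_{n-1}$ therefore satisfies
\begin{equation}
\|\tilde P-P\|\le11\theta,\qquad\|\Omega_{n-1}-\Omega_{n-2}\|\le10240\,n\,4^{-n}.
\label{eq:iter}
\end{equation}

For real $z$, induction on $q$ shows that $G_q$ is Hermitian and that $P_q$ projects on its lowest eigenvector. To see the latter, scale first $\Omega_{q-1}$ and then $z$ to zero: the eigenvalues stay real and none meets the circle. The constructions around different $x$ thus agree on the real axis. They define one smooth orthogonal projector $\tilde P(x)$, and Eq.~(\ref{eq:iter}) holds at every $x$.

\subsubsection*{Error of a step}
Every differentiable projector obeys $\tilde P'=[[\tilde P',\tilde P],\tilde P]$, which here equals $[\Omega_{n-1},\tilde P]$. From $[G_{n-1},\tilde P]=0$ we get $i\tau[G,\tilde P]=-[\Omega_{n-2},\tilde P]$. Hence
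\[
(U^\dagger\tilde PU)'=U^\dagger[\Omega_{n-1}-\Omega_{n-2},\tilde P]\,U .
\]
Taking a commutator with an orthogonal projector does not increase the norm. Integrating over $|x|\le n$ gives
\[
\|U\tilde P(-n)U^\dagger-\tilde P(n)\|\le20480\,n^24^{-n}\le20480\,e^{-n/2}.
\]

At $x=-n$, the expectation value of $G$ in the ground state $\psi_a$ of $\cH(a)$ is $f\alpha\le e^{-n}S$. It is also at least $\eta+\gamma\|Q\psi_a\|^2$. So $\theta$ and $\|Q\psi_a\|$ are both at most $\sqrt{S/g}\,e^{-n/2}$. The second quantity is the distance between the rank-one projectors $P$ and $\ket{\psi_a}\!\bra{\psi_a}$. By Eq.~(\ref{eq:iter}), $\tilde P(-n)$ is within $12\sqrt{S/g}\,e^{-n/2}$ of $\ket{\psi_a}\!\bra{\psi_a}$. The end $x=n$ is symmetric. Adding the three errors proves Eq.~(\ref{eq:lemma}).

\subsection*{Initial transverse field}
To prove Result 2, let $y(\Gamma)=N-\sum_i\langle\sigma_x^i\rangle$. This function is nonincreasing, and a step between fields $\Gamma<\Gamma'$ has area $(\Gamma'-\Gamma)[y(\Gamma)-y(\Gamma')]$. For $\Gamma>0$ the ground state in the full Hilbert space has positive amplitudes. It is therefore even when all $h_i=0$, and $0\le y\le N$.

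Let $A=\ket+\!\bra-$ act on spin $i$, where $\sigma_x\ket\pm=\pm\ket\pm$. Put $p_i=\langle A^\dagger A\rangle$ and $b_i=h_i+\sum_jJ_{ij}\sigma_z^j$. Since $[\cH,A]=-2\Gamma A+b_i\sigma_x^i$,
\[
0\le\langle A^\dagger(\cH-E)A\rangle=-2\Gamma p_i+\langle A^\dagger b_i\rangle\le-2\Gamma p_i+B\sqrt{p_i}.
\]
Hence $y=2\sum_ip_i\le NB^2/(2\Gamma^2)$.

Put $\nu=\sqrt{NB/g}\ge1$ and $\Gamma_*=\nu^2B$. All steps but the last have area $g$, and each of them belongs to one of three groups.

(i) Steps inside $[0,B]$ or inside some $[2^jB,2^{j+1}B]$ with $j\ge0$. As in Eq.~(\ref{eq:count}), an interval $[\Gamma,\Gamma']$ holds at most $\sqrt{(\Gamma'-\Gamma)y(\Gamma)/g}$ steps. The total is at most $\nu+\nu\sum_j2^{-(j+1)/2}=(2+\sqrt2)\nu$.

(ii) Other steps with lower end below $\Gamma_*$. Each has $\Gamma_*$ or a point $2^jB\le\Gamma_*$ in its interior, so there are at most $2+2\log_2\nu$.

(iii) Steps with lower end $\Gamma\ge\Gamma_*$. Their upper end obeys $\Gamma'\ge g/y(\Gamma)\ge2\Gamma^2/\Gamma_*$. Going upwards, the number $2\Gamma/\Gamma_*\ge2$ is at least squared by each step, so there are at most $\log_2\log_2(2\Gamma_0/B)$.

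Adding the last step and using $2\log_2\nu\le1.1\nu$ gives Eq.~(\ref{eq:gamma}).

\subsection*{Schedules for narrow gap minima}
The sum of the two lowest eigenvalues of $\cH(s)$ is the minimum of $\mathrm{tr}[\Pi\cH(s)]$ over rank-two orthogonal projectors $\Pi$, so it is concave in $s$. Subtracting twice the chord of $E$ shows that on any interval
\[
\phi(s)=\Delta(s)+2\eta(s)\ge\Delta(s)
\]
is concave.

\subsubsection*{Result 3(a)}
The rule gives every step the same $\delta m=M/K\le1/(3\kappa)$. For $s\in[a,b]$ let $r=\min(s-a,b-s)$. A concave function cannot exceed $\phi(s)$ on both sides of $s$. The gap is thus at most $\phi(s)$ on an interval of length $r$, so $r\le\kappa\phi(s)$. Equation~(\ref{eq:chord}) now gives
\[
\eta(s)\le r\,\delta m\le\tfrac13[\Delta(s)+2\eta(s)],
\]
that is, $\eta(s)\le\Delta(s)$. The lemma applies with $S\le M$. Since $K\le1+3M/g$, some $n=O(\ell)$ suffices, and $T=2cKn^2/g$.

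\subsubsection*{Result 3(b)}
Write $\Delta_I$ for the minimum gap on an interval $I$. Starting from $[0,1]$, bisect every interval whose area exceeds $\Delta_I$. Areas at depth $j$ are at most $2^{-j}M$. The process therefore ends after $O(\ell)$ levels, with $K\le1+2M/\Delta$ steps. Apply the lemma to each step with $\tau=cn/\Delta_I$ and $n=O(\ell)$. Then $T=2cn^2\sum_{\rm steps}\Delta_I^{-1}$. Unless $K=1$, this sum is at most twice the corresponding sum over the bisected intervals.

Let $I$ be a bisected interval whose concentric triple $3I$ lies in $[0,1]$, and let $\bar s\in I$ minimize the gap. By continuity, some interval $I^*=[\bar s-r,\bar s+r]\subset3I$ has area exactly $\Delta_I$. Define $\phi$ with the chord of $I^*$. By concavity and Eq.~(\ref{eq:chord}), the mean of $\Delta(s)$ over $I^*$ is at most $\phi(\bar s)\le3\Delta_I/2$. Jensen's inequality gives
\[
\delta m(I^*)\int_{I^*}\frac{\diff s}{\Delta(s)^3}\ge\frac{\Delta_I}{2r}\cdot\frac{2r}{(3\Delta_I/2)^3}\ge\frac1{4\Delta_I^2}.
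\]
At fixed depth the intervals $3I$ overlap at most threefold. By the Cauchy--Schwarz inequality their terms $\Delta_I^{-1}$ sum to at most $6\sqrt{M\Xi}$. The two intervals at the ends of $[0,1]$ add at most $2/\Delta$. Summing over depths proves the first form of Eq.~(\ref{eq:profile}). The second follows from $\Xi\le\int_\Delta^\infty3y^{-4}\kappa y\diff y=3\kappa/(2\Delta^2)$.

\subsection*{Chain of avoided crossings}
For Result 4 take basis states $\ket{j,\xi}$ with $0\le j\le K$ and $1\le\xi\le D$, where $D$ is large. An instance is a list of labels $\xi_1,\dots,\xi_K$, and $\xi_0=1$. Write $\ket j=\ket{j,\xi_j}$ for the marked states and $\hat\jmath$ for the operator that reads the first index. Define
\[
\cH(s)=12g\,(\hat\jmath^{\,2}-2Ks\hat\jmath)+R,\qquad
R=-g\sum_{|i-j|\le1}\ket i\!\bra j .
\]
Then $W=24gK^2$ and $\|R\|\le3g$. Only $R$ depends on the instance.

\subsubsection*{Gap and end states}
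After adding the scalar $12gK^2s^2+g$, the marked states form an invariant chain with hopping $-g$ and site energies $v_j=12g(j-Ks)^2$. The unmarked states are eigenstates with energies $v_j+g$.

Choose $j<K$ with $j\le Ks\le j+1$, and let $\mu_\pm$ be the eigenvalues of the block on sites $j,j+1$. Then $\mu_+\ge\mu_-+2g$, and the ground-state energy is at most $\mu_-\le\min_iv_i\le3g$. Bound the hopping term of every other bond below by $-g(\ket i\!\bra i+\ket{i+1}\!\bra{i+1})$. This lowers the block by at most $g$ and leaves all other sites at energies of at least $10g$. The resulting operator, including the unmarked states, has only one eigenvalue below $\mu_-+g$. By the min-max principle, $\Delta\ge g$.

At $s=0$ the ground-state energy is at most $0$. The chain without site $0$ has energy at least $10g$ and couples to that site with strength $g$. The eigenvalue equation then bounds the norm of the ground state off site $0$ by $1/10$. The same holds for site $K$ at $s=1$. An algorithm with error $1/2$, started in $\ket{0,1}$ instead of the ground state, therefore yields $\ket{K,\xi_K}$ with probability at least $0.3$.

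\subsubsection*{Time to reach the last label}
We use the idea of recording queries~\cite{zhandry}. Defer all measurements, hold each label in a register prepared in the uniform superposition, and control $R$ by these registers. Let $\Pi_k$ project registers $k+1,\dots,K$ on the uniform state. For the joint state $\Psi$ put $p_k=\|(1-\Pi_k)\Psi\|$, which is initially zero. Everything except $R$ commutes with $\Pi_k$, so $\dot p_k\le\|(1-\Pi_k)R\,\Pi_k\Psi\|$. In particular $\dot p_0\le3g$.

For $k\ge1$ split $\Pi_k\Psi$ into $\Pi_{k-1}\Psi$ and a remainder of norm at most $p_{k-1}$. Terms $\ket i\!\bra j$ with $i,j\le k$ commute with $\Pi_k$ and drop out of $(1-\Pi_k)R\,\Pi_{k-1}$. The other terms, at most $3K$ in number, have $j\ge k$. Each first projects on agreement between the system label and register $j$. When that register is uniform, this projection has norm $D^{-1/2}$. Thus
\[
\dot p_k\le3g\,p_{k-1}+3gKD^{-1/2}.
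\]
For $T\le K/(17g)$ and fixed $K$, integration gives
\[
p_{K-1}\le\frac{(3gT)^K}{K!}+O(D^{-1/2})\le\left(\frac{3e}{17}\right)^K+O(D^{-1/2}).
\]
The probability of obtaining $\ket{K,\xi_K}$ is at most $(p_{K-1}+D^{-1/2})^2$. Since $3e/17<1/2$, this is below $0.3$ for large $D$. Hence $T>K/(17g)$, which implies Eq.~(\ref{eq:lower}).

The instances differ only by $s$-independent permutations of the basis. A schedule that works for one of them works for all, and so obeys the same bound.

\subsection*{Ensemble schedules}
Result 5 follows from a Plancherel inequality familiar from nonlinear Fourier analysis~\cite{tao}, which we derive here. Put $v=\Delta/2$ and $\Phi(t)=\int_0^t[s(t')-s_*]\diff t'$. Starting from $\ket\uparrow$, the interaction-picture amplitude $u$ of $\ket\uparrow$ obeys
\[
u(t)=1-v^2\int_0^t\diff t_1\int_0^{t_1}\diff t_2\,e^{2i[\Phi(t_1)-\Phi(t_2)]}u(t_2).
\]
Iteration shows that $u(T)$ is an entire function of $s_*$, bounded by $\cosh vT$ in the lower half plane. At $s_*=-iy$ the kernel has modulus $e^{-2y(t_1-t_2)}$, so $|1-u(T)|\le e^{v^2T/(2y)}-1$. Poisson's formula gives
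\[
\frac1\pi\int_{-\infty}^\infty\frac{y\,[1-\mathrm{Re}\,u(T)]}{s_*^2+y^2}\diff s_*\le e^{v^2T/(2y)}-1 .
\]
The integrand is nonnegative. Multiplying by $y$ and letting $y\to\infty$ yields $\int[1-\mathrm{Re}\,u(T)]\diff s_*\le\pi v^2T/2$.

The flip probability $1-|u|^2\le2(1-\mathrm{Re}\,u)$ therefore has mean at most $2\pi v^2T$ over $s_*\in[1/4,3/4]$. The initial and final ground states are within $2v$ in norm of $\ket\uparrow$ and $\ket\downarrow$. The success amplitude thus exceeds the flip amplitude by at most $4v$, and the mean success probability is at most $4\pi v^2T+32v^2$, as claimed.

\subsection*{Notes on the adaptive schedule}
Result 1 survives two kinds of imperfect input, with $W$ in place of $M$.

First, suppose that $m$ is known only to within $\sqrt{Wg}/2$. Start from $K_0=\lceil\sqrt{W/g}\rceil$ equal intervals and bisect whenever the estimated area exceeds $2g$. Each estimate is off by at most $g$. Accepted steps have $S\le3g$ and hence $\eta\le g$, so the lemma applies. A bisected interval at depth $j$ has $S>g$, so $\delta m>2^jK_0g$, and there are at most $2^{-j}K_0$ of these. This gives at most $3K_0$ steps and uses at most $3K_0+1$ values of $m$.

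Second, suppose that Eq.~(\ref{eq:rule}) is applied to the thermal average of $V$, as in Ref.~\cite{herr}. This average is the derivative of the free energy, which is concave in $s$. Equations~(\ref{eq:count}) and~(\ref{eq:chord}) then apply to the free energy. In dimension $d$ the free energy lies between $E-\beta^{-1}\ln d$ and $E$, so $\eta\le g/4+\beta^{-1}\ln d$. For $\beta\ge2\ln d/g$ the lemma applies, with $S\le W$ entering only the choice of $n$.

\end{document}
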